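\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Ftop}{\FF^{top}_\bullet}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Top complexes of Hilbert-Burch resolutions\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short elementary proof of the theorems of Guerrieri and Weyman on the complexes $\Ftop$ of formats $(1,n,n,1)$ and $(1,4,m+3,m)$. The proof works over any field and corrects the formulas for the differentials.

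\noindent MSC: 13D02, 13C05 \\
\noindent Keywords: free resolutions, higher structure maps, pfaffians
\end{abstract}

\section{Introduction}

This paper deals with two families of free resolutions of length three found by Guerrieri and Weyman in \cite{GW20}. Their formats, that is, their sequences of ranks, are $(1,n,n,1)$ with $n$ even and $(1,4,m+3,m)$.

The differentials and the multiplication of a resolution $\FF$ of length three begin three sequences of \emph{higher structure maps}, each map being a lift of a cycle built from the earlier ones. These maps originate in Weyman's generic ring $\hat R_{gen}$ \cite{W18}; see also \cite{GNW22}. The freedom in the lifts is recorded by indeterminates called \emph{defect variables}. For our two formats the sequences are finite, and their last terms form a new complex $\Ftop$, introduced in \cite{LW19}. The main results of \cite{GW20}, Theorems 2.3 and 2.6, compute $\Ftop$ when $\FF$ is a generic Hilbert-Burch complex plus an identity map, and state that it is a minimal free resolution.

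In \cite{GW20} the maps are computed by induction, one degree and one case at a time, and for the second format the longest computations are omitted. Acyclicity is deduced in characteristic zero from the acyclicity of the generic complex and a symmetry of $\hat R_{gen}$. Later Ni \cite{Ni} parametrized the choices of higher structure maps by exponentiating a Lie algebra action on $\hat R_{gen}$, and used this to treat the top complex of a split exact complex; see also \cite[Theorem 4.10]{GNW24}. Ni and Weyman \cite{NW23} obtain the complexes of the split case from representations of complex Lie algebras, and prove their acyclicity by means of Schubert varieties.

Our proof needs no generic ring, representation theory, Schubert varieties or linkage. Besides linear algebra and dimension counts, it uses only the Hilbert-Burch theorem and the acyclicity lemma. For the first format the lifting rule is the expansion of a pfaffian. For the second, all the lifting rules together are two equations in a family of anticommuting operators. A single product of operators solves them, and the relations between the top maps are read off from the same equations, without looking at any matrix entry. The entries are computed at the end.

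The operators are Clifford multiplications, and the product that solves the equations is the classical construction of a pure spinor \cite{Ch54}. That spinor representations govern these formats is known from \cite{W18,LW19,NW23}, and the exponential in our computation of the entries follows the idea of \cite{Ni,NW23}.

The argument is valid over every field and for every $m\ge1$, whereas \cite[Theorem 2.6]{GW20} assumes $m\geq 4$ and characteristic zero. In particular it proves the acyclicity in characteristic $\neq2$ conjectured in \cite[Remark 2.7]{GW20}. The matrices printed in \cite{GW20} need corrections: some signs and, for the second format, a shift of the alternating matrix whose pfaffians occur. We prove the corrected statements. Remark \ref{compare} shows that without the shift the matrices do not form a complex.

Section \ref{sec:results} contains the two theorems, and Section \ref{sec:setting} two lemmas common to both formats. The theorems are proved in Sections \ref{sec:n} and \ref{sec:m}. In Section \ref{sec:open} we find the open set on which the dual of $\Ftop$ is acyclic.

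\section{The two complexes $\Ftop$}\label{sec:results}

Fix any field $K$. Let $X=(X_{il})$ be a generic $n\times(n-1)$ matrix with columns $X_l$, and let $R$ be the polynomial ring over $K$ in the $X_{il}$ and the defect variables named below. Put $Y_i=\det[\,e_i\mid X\,]$, $y=(Y_1,\dots,Y_n)^T$ and $I=(Y_1,\dots,Y_n)$. By the Hilbert-Burch theorem, $I$ is perfect of height two and
\begin{equation}\label{HB}
\FF:\ 0\longrightarrow F_3\overset{d_3}\longrightarrow F_2\overset{d_2}\longrightarrow F_1\overset{d_1}\longrightarrow R,
\qquad d_3=\begin{bmatrix}0\\ \mathrm{Id}_m\end{bmatrix},\quad d_2=[\,X\mid 0\,],\quad d_1=y^T
\end{equation}
is acyclic. The modules $F_1,F_2,F_3$ have ranks $n$, $n-1+m$, $m$ and bases $\{e_i\}$, $\{f_h\}$, $\{g_u\}$. We write $X^{\hat i,\hat j}_{\hat l}$ for the minor of $X$ without rows $i,j$ and column $l$.

The definitions of the higher structure maps $v^{(i)}_j$ are recalled in Sections \ref{sec:n} and \ref{sec:m}. We write $\partial_i=v^{(i)}_{top}$ for the last map of the $i$-th sequence, and $\Ftop$ for
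$$0\longrightarrow F_3^*\overset{\partial_3}\longrightarrow F_2\overset{\partial_2}\longrightarrow R^n\overset{\partial_1}\longrightarrow R.$$
The existence of the lifts, and the fact that $\Ftop$ is a complex, are part of what we prove.

For an alternating matrix $a$ of even size, $a^\#$ is its pfaffian adjoint. This is the alternating matrix whose $(i,j)$ entry, for $i<j$, is $(-1)^{i+j}$ times the pfaffian of $a$ without rows and columns $i,j$. It satisfies $aa^\#=a^\#a=\Pf(a)\,\mathrm{Id}$.

\subsection{The format $(1,n,n,1)$}

Here $m=1$, and the defect variables are the entries of a generic alternating $n\times n$ matrix $B=(b_{ij})$. Let $P$ be its pfaffian, and $P_{\hat i,\hat j}$ its pfaffian without rows and columns $i,j$.

\begin{thm}\label{thn}
Let $n=2s\ge4$. The top maps of \eqref{HB} are
$$\partial_1=(B^\#y)^T,\qquad \partial_2=[\,-BX\mid y\,],\qquad \partial_3=(v_1,\dots,v_{n-1},P)^T,$$
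where $v_l=(-1)^{l+1}\sum_{i<j}X^{\hat i,\hat j}_{\hat l}P_{\hat i,\hat j}$. They form a minimal graded free resolution of $R/\im\partial_1$.
\end{thm}

\subsection{The format $(1,4,m+3,m)$}

Here $n=4$. The defect variables are the entries of $m$ generic alternating $4\times4$ matrices $b^u=(b^u_{ij})$ and of a generic alternating $m\times m$ matrix $c=(c_{ut})$.

Whenever $i,j,k,r$ appear together, $(i,j,k,r)$ is an even permutation of $(1,2,3,4)$, and $\cyc$ is the sum over the three cyclic permutations of $(j,k,r)$ with $i$ fixed. For alternating $4\times4$ matrices we have $a^\#_{ij}=-a_{kr}$ and $\Pf(a)=\cyc a_{ij}a_{kr}$. The bilinear form
$$\langle a,a'\rangle=\Pf(a+a')-\Pf(a)-\Pf(a')=-\sum_{i<j}a_{ij}(a')^\#_{ij}$$
is nondegenerate in every characteristic.

\begin{definition}\label{defN}
Fix an $m\times m$ matrix $N^0$ of quadratic forms in the $b^u_{ij}$ such that
\begin{equation}\label{N0}
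N^0_{uu}=\Pf(b^u),\qquad N^0_{ut}+N^0_{tu}=\langle b^u,b^t\rangle,
\end{equation}
and put $N=N^0+c$. The four matrices $L^i$ given by $L^i_{ut}=\cyc b^u_{ij}b^t_{kr}$ satisfy \eqref{N0}, and so do their transposes. Thus $N^0$ exists, and $N-L^i$ and $N-(L^i)^T$ are alternating. If $2\ne0$ in $K$, one may take $N^0_{ut}=\frac12\langle b^u,b^t\rangle$, which is the choice of \cite{GW20}.

In the exterior algebra $\Lambda=\bigwedge F_3$ put $G_{ij}=\sum_ub^u_{ij}g_u$. For an alternating $m\times m$ matrix $H$ put $\exp H=\sum_J\Pf(H_J)g_J$, where $J$ runs over the even subsets of $\{1,\dots,m\}$ and $g_J$ is the increasing product of the $g_u$, $u\in J$. For $\omega\in\Lambda$, let $[\omega]_i$ and $[\omega]'_i$ be the coefficients of $g_1\cdots g_m$ in $\omega\exp(N-L^i)$ and in $\omega\exp(N-(L^i)^T)$, respectively.
\end{definition}

\begin{thm}\label{thm}
Let $m\ge1$. The top maps of \eqref{HB} form a minimal graded free resolution of $R/\im\partial_1$. We have
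$$\partial_3=\begin{bmatrix}A\\ N\end{bmatrix},\qquad A_{lt}=(-1)^{l+1}\sum_{i<j}X^{i,j}_{\hat l}\,b^t_{ij}\qquad(1\le l\le 3,\ 1\le t\le m),$$
where $X^{i,j}_{\hat l}$ is the minor of $X$ on rows $i,j$ without column $l$. The entries $w_i$ of $\partial_1$ and $\{e_i,f_h\}$ of $\partial_2$ are as follows. For $m$ even,
\begin{align*}
w_i&=\Big[Y_i-\cyc Y_jG_{ik}G_{ir}\Big]_i,\\
\{e_i,f_l\}&=\Big[X_{il}-\cyc X_{jl}G_{rj}G_{jk}\Big]'_i,\\
\{e_i,f_{3+u}\}&=\Big[g_u\Big(\cyc Y_jG_{kr}+Y_iG_{kr}G_{rj}G_{jk}\Big)\Big]'_i.
\end{align*}
For $m$ odd,
\begin{align*}
w_i&=\Big[\cyc Y_jG_{kr}+Y_iG_{kr}G_{rj}G_{jk}\Big]'_i,\\
\{e_i,f_l\}&=-\Big[\cyc X_{jl}G_{ij}+X_{il}G_{ij}G_{ik}G_{ir}\Big]_i,\\
\{e_i,f_{3+u}\}&=\Big[g_u\Big(Y_i-\cyc Y_jG_{ik}G_{ir}\Big)\Big]_i.
\end{align*}
Here and below, each cyclic sum applies only to the term that follows it.
\end{thm}

\begin{remark}\label{compare}
The coefficient of $g_1\cdots g_m$ in $G_{i_1j_1}\cdots G_{i_pj_p}\exp H$ is the signed sum of the $p\times p$ minors of $(b^u_{i_hj_h})_{u,h}$ multiplied by the complementary pfaffians of $H$. So, up to signs, our formulas are those of \cite[Theorem 2.6]{GW20}, except that the pfaffians of $c$ are replaced by those of $N-L^i$ or $N-(L^i)^T$. For any one entry, a suitable choice of $N^0$ makes this matrix equal to $c$, but the choice depends on the entry.

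The replacement is necessary. Let $m\ge4$ be even. Set $b^1_{12}=b^2_{34}=1$ and $c_{34}=c_{56}=\dots=c_{m-1,m}=1$, and set the other defect variables to zero. The lower block of the printed $\partial_3$ is then invertible: it is block diagonal, with first block $\left[\begin{smallmatrix}0&1/2\\1/2&0\end{smallmatrix}\right]$ and other blocks $\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. The first three columns of the printed $\partial_2$ vanish, because $\Pf(c)=0$ and all products $G_{rj}G_{jk}$ are zero. Its entry $\{e_1,f_4\}$ is $\pm Y_2$. Hence the product of the two printed matrices is nonzero, whatever the signs.

Theorem \ref{thn} differs from \cite[Theorem 2.3]{GW20} only in signs.
\end{remark}

\section{General setting}\label{sec:setting}

We regard $y$ as an element of $F_1^*$, and alternating $n\times n$ matrices as elements of $\bigwedge^2F_1^*$. Let $\alpha^l$ be the alternating matrix with $\alpha^l_{ij}=(-1)^{i+j+l}X^{\hat i,\hat j}_{\hat l}$ for $i<j$. The first lemma describes the classical multiplication on the Hilbert-Burch complex.

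\begin{lem}\label{cramer}
\begin{enumerate}[(a)]
\item $\sum_l\alpha^l_{ij}X_l=Y_ie_j-Y_je_i$. Consequently, for any alternating matrix $a$,
$$-\sum_l\Big(\sum_{i<j}\alpha^l_{ij}a_{ij}\Big)X_l=ay.$$
\item $\alpha^lX_h=\delta_{lh}\,y$ and $y\wedge\alpha^l=0$. A linear combination of the $\alpha^l$ with indeterminate coefficients has rank at most two.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is Cramer's rule for the matrix $[\,e_i\mid X\,]$ and the vector $e_j$. Over the fraction field of $R$, let $\lambda^1,\dots,\lambda^{n-1}$ be the rows of a left inverse of $X$. Applying $\lambda^l$ to (a) gives $\alpha^l=y\wedge\lambda^l$. This and $y^TX=0$ give (b).
\end{proof}

The map $v^{(3)}_1:\bigwedge^2F_1\to F_2$, written $e_i\wedge e_j\mapsto e_i\cdot e_j$, is the generic lift of $Y_ie_j-Y_je_i$ along $d_2$. By (a), and with $b^1=B$ for the first format, it is
\begin{equation}\label{mu}
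\mu=\sum_l\alpha^lf_l+\sum_ub^uf_{n-1+u}.
\end{equation}

By a \emph{point} we mean an assignment of values in $\overline K$ to the variables of $R$. A complex is \emph{exact at a point} if the resulting complex of vector spaces has no homology, including in degree zero.

We use the acyclicity lemma \cite[Lemme 1.8]{PS73} in the following standard form (see also \cite{BE73}). A complex of finite free modules of length three over a Noetherian ring is acyclic if it is acyclic after localization at each prime of depth at most two.

\begin{lem}\label{criterion}
Let $\GG:0\to R^m\to R^{n-1}\oplus R^m\to R^n\to R$ be a complex with differentials $\partial_3,\partial_2,\partial_1$. Assume that:
\begin{enumerate}[(i)]
\item $\partial_3=\left[\begin{smallmatrix}*\\ N\end{smallmatrix}\right]$ and $\partial_2=[\,MX\mid *\,]$, where $M$ and $N$ are square matrices with nonzero determinants that involve only the defect variables;
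\item the points where $y\ne0$ and $\GG$ is not exact form a set of codimension at least three.
\end{enumerate}
Then $\GG$ is acyclic.
\end{lem}

\begin{proof}
Since $R$ is regular, it suffices to localize at a prime $\pp$ of height at most two. If $I\not\subseteq\pp$, then by (ii) $\GG$ is exact at some point of $V(\pp)$, so $\GG_\pp$ is split exact.

If $I\subseteq\pp$, then $\pp$ is a minimal prime of $I$. It is therefore extended from $K[X_{il}]$, and contains no nonzero polynomial in the defect variables. So $M$ and $N$ are invertible over $R_\pp$. Cancelling $N$ and changing basis by $M$ reduces $\GG_\pp$ to
\begin{equation}\label{reduced}
0\longrightarrow R_\pp^{n-1}\overset{X}\longrightarrow R_\pp^n\xrightarrow{\ \partial_1M\ }R_\pp.
\end{equation}
The row $\partial_1M$ kills $X$, and is nonzero by (ii). Over the fraction field it is thus a nonzero multiple of $y^T$, so its kernel is $\ker y^T=\im X$.
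\end{proof}

\section{Format $(1,n,n,1)$}\label{sec:n}

In this section we prove Theorem \ref{thn}.

\subsection{The structure maps}

Identify $F_3$ with $R$, so that $d_3(1)=f_n$. The maps $v^{(3)}_j:\bigwedge^{2j}F_1\to F_2$ for $j\geq 2$, $v^{(1)}_j:\bigwedge^{2j+1}F_1\to R$ for $j\geq 1$, and $v^{(2)}_1:F_1\otimes F_2\to R$ are defined by the following lifting rules \cite[Section 4]{GW20}, written in the symmetric algebra of $F_2$:
\begin{gather*}
f_n\,v^{(3)}_j(x_1,\dots,x_{2j})=\sum_{h<2j}(-1)^{h+1}(x_h\cdot x_{2j})\,v^{(3)}_{j-1}(x_1,\dots,\widehat{x_h},\dots,x_{2j-1}),\\
f_n\,v^{(1)}_j=y\wedge v^{(3)}_j,\qquad\qquad f_n\,v^{(2)}_1(e_i,f)=Y_if-e_i\cdot d_2f.
\end{gather*}
The top maps are $v^{(3)}_s$, $v^{(2)}_1$ and $v^{(1)}_{s-1}$.

For a $2$-form $a$, let $a^{(j)}$ be its $j$-th divided power, whose coefficients are the pfaffians of size $2j$. The first rule is the expansion of a pfaffian along its last column, so it amounts to $f_n^{j-1}v^{(3)}_j=\mu^{(j)}$. Now $\mu=\alpha+f_nB$ with $\alpha=\sum_l\alpha^lf_l$, and Lemma \ref{cramer}(b) gives $\alpha^{(j)}=0$ for $j\ge2$ and $y\wedge\alpha=0$. Hence the unique solutions are
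$$v^{(3)}_j=\alpha\wedge B^{(j-1)}+f_nB^{(j)},\qquad v^{(1)}_j=y\wedge B^{(j)}.$$
The third rule and $\alpha^lX_h=\delta_{lh}y$ give $\partial_2=[\,-BX\mid y\,]$.

For any $2$-form $a$, the coefficient of $e_1^*\wedge\dots\wedge e_n^*$ in $a\wedge B^{(s-1)}$ is $-\sum_{i<j}a_{ij}B^\#_{ij}$. Taking $a=\alpha^l$ gives the entry $v_l$ of $\partial_3$. Taking $a=y\wedge e_i^*$ gives the $i$-th entry $(B^\#y)_i$ of $\partial_1$.

\subsection{Acyclicity}

Let $v=(v_1,\dots,v_{n-1})^T$. Lemma \ref{cramer}(a) gives $Xv=B^\#y$. Therefore
$$\partial_2\partial_3=-BB^\#y+Py=0,\qquad \partial_1\partial_2=[\,Py^TX\mid -y^TB^\#y\,]=0.$$
Condition (i) of Lemma \ref{criterion} holds with $M=-B$ and $N=P$.

For (ii), consider a point with $y\ne0$. There $\im X=\ker y^T$, and $y$ spans $\ker X^T$. Suppose that the alternating matrix $X^TBX$, of odd size $n-1$, has rank $n-2$. Then $\partial_2$ has rank $n-1$. Moreover $B^{(s-1)}$ is nonzero on $\ker y^T$, so $y\wedge B^{(s-1)}\ne0$, that is, $\partial_1\ne0$. Finally $Xv=\partial_1^T$ gives $\partial_3\ne0$. So the complex is exact at this point.

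If the rank of $X^TBX$ is smaller, its kernel contains a subspace of dimension three. Alternating matrices with this property form a set of dimension at most
$$3(n-4)+\binom{n-4}2=\binom{n-1}2-3.$$
For fixed $X$ of rank $n-1$, the linear map $B\mapsto X^TBX$ is onto the alternating matrices. This proves (ii), and $\Ftop$ is acyclic.

In the standard grading the differentials are homogeneous and their entries have positive degree, so the resolution is minimal. \qed

\section{Format $(1,4,m+3,m)$}\label{sec:m}

In this section we prove Theorem \ref{thm}.

\subsection{The structure maps}

The tensor $\nu=v^{(3)}_2\in F_3\otimes F_2$ is the generic lift of $\Pf(\mu)\in S_2F_2$ along $g\otimes f\mapsto d_3(g)f$. Viewed as a map $F_3^*\to F_2$, it is $\partial_3$. The matrix $A$ of Theorem \ref{thm} is $(\langle\alpha^l,b^t\rangle)$, so \eqref{mu}, \eqref{N0} and Lemma \ref{cramer}(b) give
$$\Pf(\mu)=\sum_tf_{3+t}\Big(\sum_lA_{lt}f_l+\sum_uN^0_{ut}f_{3+u}\Big).$$
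The other lifts are obtained by adding an alternating matrix to $N^0$. Thus $\partial_3=\left[\begin{smallmatrix}A\\N\end{smallmatrix}\right]$.

To describe the remaining maps, put $S=F_1\oplus F_1^*$. For an alternating $4\times4$ matrix $a$, let $\gamma(a)$ act on $S$ by $a:F_1\to F_1^*$ and $a^\#:F_1^*\to F_1$. Then $\gamma$ is linear and $\gamma(a)^2=\Pf(a)$. Extend $\gamma(a)$ to $\Lambda\otimes S$ by
$$\gamma(a)(\omega\otimes x)=(-1)^{\deg\omega}\omega\otimes\gamma(a)x.$$
It then anticommutes with left multiplication by $g_u$ and with the contraction $\iota_u$ by $g_u^*$. For $\rho\in\Lambda\otimes S$ we write $\rho_j$ for its component in $\bigwedge^jF_3\otimes S$, and we call $\rho_0$ its constant term.

For $\varphi\in F_2^*$, let $\iota_\varphi$ be contraction by $\varphi d_3$. Applying $\varphi$ to $\mu$ and to $\nu$ gives an alternating matrix $\mu_\varphi$ and an element $\nu_\varphi=\partial_3^*\varphi$ of $F_3$. Define
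$$D_\varphi=\iota_\varphi+\gamma(\mu_\varphi)-\nu_\varphi .$$
Since $\nu$ lifts $\Pf(\mu)$, we have $D_\varphi^2=\Pf(\mu_\varphi)-\iota_\varphi(\nu_\varphi)=0$. As $D_\varphi$ is linear in $\varphi$, \emph{the operators $D_\varphi$ anticommute}.

The maps $v^{(1)}_j$ and $v^{(2)}_j$ are the lifts along $\bigwedge^jF_3\to\bigwedge^{j-1}F_3\otimes F_2$ of the cycles denoted in \cite[Section 5.1]{GW20} by
$$v^{(1)}_{j-1}\otimes v^{(3)}_1-v^{(1)}_{j-2}\wedge v^{(3)}_2\qquad\text{and}\qquad
v^{(2)}_{j-1}\otimes v^{(3)}_1-v^{(2)}_{j-2}\wedge v^{(3)}_2+v^{(1)}_{j-1}\otimes1_{F_2}.$$
Using $\bigwedge^3F_1\cong F_1^*$, we regard $\sigma_j=v^{(1)}_j$ and $\tau_j(f)=v^{(2)}_j(-,f)$ as elements of $\bigwedge^jF_3\otimes S$, starting from $\sigma_0=y\in F_1^*$ and $\tau_0(f)=d_2f\in F_1$. After pairing with $\varphi$, and with the signs made explicit, the lifting rules read
\begin{align*}
\iota_\varphi\sigma_j&=-\gamma(\mu_\varphi)\sigma_{j-1}+\nu_\varphi\sigma_{j-2},\\
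\iota_\varphi\tau_j(f)&=-\gamma(\mu_\varphi)\tau_{j-1}(f)+\nu_\varphi\tau_{j-2}(f)+\varphi(f)\sigma_{j-1}.
\end{align*}
For $j=1$ they are the Leibniz rules for the products $\bigwedge^3F_1\to F_3$ and $F_1\otimes F_2\to F_3$. (We use these rules throughout, without the extra term added in \cite[Proposition 5.7]{GW20}; compare Remark \ref{compare}.) For $\sigma=\sum\sigma_j$ and $\tau=\sum\tau_j$ they become
\begin{equation}\label{main}
D_\varphi\sigma=0,\qquad D_\varphi\tau(f)=\varphi(f)\,\sigma\qquad(\varphi\in F_2^*,\ f\in F_2).
\end{equation}
The components alternate between the two summands of $S$. So, after identifying $g_1\cdots g_m$ with $1$, one of $\sigma_m$ and $\tau_m(f)$ lies in $F_1$ and the other in $F_1^*$. The top maps are $\partial_1=\sigma_m^T$ and $\partial_2=\tau_m$.

Write $D_u=\iota_u+\gamma(b^u)-\sum_tN_{ut}g_t$ for the operator of $\varphi=f_{3+u}^*$.

\begin{lem}\label{ends}
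\begin{enumerate}[(a)]
\item For $x\in S$, there is exactly one element of $\Lambda\otimes S$ that has constant term $x$ and is killed by $D_1,\dots,D_m$, namely
$$Ux=D_m\cdots D_1(g_1\cdots g_m\otimes x).$$
\item Extend scalars along any homomorphism from $R$ to a field. Suppose that $\rho\ne0$ is killed by a family of operators $D_\varphi$ whose $\nu_\varphi$ span $F_3$. Then $\rho_m\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The $D_u$ anticommute and have square zero, so they kill $Ux$. Its constant term is $\iota_m\cdots\iota_1(g_1\cdots g_m)\otimes x=x$. The lowest nonzero component of a nonzero solution is killed by every $\iota_u$, so it has degree $0$. This gives uniqueness.

(b) The highest nonzero component of $\rho$ is killed by these $\nu_\varphi$, hence by every $g_u$. So it has degree $m$.
\end{proof}

\begin{prop}\label{solution}
The unique solution of \eqref{main} with $\sigma_0=y$ and $\tau_0=d_2$ is
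$$\sigma=Uy,\qquad \tau(f_l)=UX_l\quad(l\le3),\qquad \tau(f_{3+u})=g_u\sigma.$$
\end{prop}

\begin{proof}
Uniqueness follows from Lemma \ref{ends}(a), and so do the equations for $\sigma$ and $\tau(f_l)$ when $\varphi=f_{3+u}^*$.

Let $\varphi=f_h^*$ with $h\le3$, so that $\iota_\varphi=0$. The element $D_\varphi Ux$ is killed by the $D_u$ and has constant term $\gamma(\alpha^h)x$. Hence $D_\varphi Ux=U\gamma(\alpha^h)x$. By Lemma \ref{cramer}(b),
$$\gamma(\alpha^h)X_l=\delta_{hl}\,y,\qquad \gamma(\alpha^h)y=\gamma(\alpha^h)^2X_h=0,$$
which gives the equations for $\sigma$ and $\tau(f_l)$.

The equation for $\tau(f_{3+u})$ follows from $D_\varphi g_u+g_uD_\varphi=\varphi(f_{3+u})$, valid for all $\varphi$.
\end{proof}

\subsection{Acyclicity}

\noindent\textbf{The top maps form a complex.}
Let $f=\partial_3(g_t^*)$. Then $D_\varphi\iota_t+\iota_tD_\varphi=-\iota_t(\nu_\varphi)=-\varphi(f)$, so by \eqref{main} every $D_\varphi$ kills $\tau(f)+\iota_t\sigma$. The constant term of this element is $\sum_lA_{lt}X_l-(b^t)^\#y$, which is zero by Lemma \ref{cramer}(a). Hence $\tau(f)=-\iota_t\sigma$, and this has no component of degree $m$. Thus $\partial_2\partial_3=0$.

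Next let $\varphi\partial_3=0$, which means $\nu_\varphi=0$. The part of degree $m$ of the second equation in \eqref{main} is
\begin{equation}\label{key}
a_\varphi\,\partial_2f=\varphi(f)\,\partial_1^T\qquad\text{for all }f\in F_2,
\end{equation}
where $a_\varphi$ is the alternating matrix $\mu_\varphi$ for $m$ even and $-\mu_\varphi^\#$ for $m$ odd. Multiplying on the left by $(\partial_2f)^T$ gives $\varphi(f)\,\partial_1\partial_2f=0$. Since $F_2$ has larger rank than $F_3$, we can choose $\varphi\ne0$. The linear form $\partial_1\partial_2$ then vanishes outside $\ker\varphi$, and so it is zero.

\medskip
\noindent\textbf{Condition (i) of Lemma \ref{criterion}.}
By Proposition \ref{solution}, $\partial_2=[\,MX\mid*\,]$, where $Mx=(Ux)_m$ for $x\in F_1$. Both $M$ and $N$ involve only defect variables. We have $\det N\ne0$, because $c$ can be specialized to make $N$ triangular with diagonal entries $\Pf(b^u)$. So Lemma \ref{ends}(b) applies to $D_1,\dots,D_m$ over the fraction field, and shows that $M$ is injective.

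\medskip
\noindent\textbf{Condition (ii) of Lemma \ref{criterion}.}
Consider a point where $y\ne0$ and $\partial_3$ is injective. The equations \eqref{main} are linear in $\varphi$ and $f$, so they hold for all $\varphi$ and $f$ over $\overline K$, and so does their consequence \eqref{key}. At this point $\sigma\ne0$ and the $\nu_\varphi$ span $F_3$. Thus $\partial_1\ne0$ by Lemma \ref{ends}(b). If $\partial_2f=0$, then \eqref{key} shows that $f$ is killed by every $\varphi$ vanishing on $\im\partial_3$, so $f\in\im\partial_3$. The ranks of $\partial_3,\partial_2,\partial_1$ are therefore $m,3,1$, and the complex is exact at this point.

It remains to bound the set of points where $y\ne0$ and $\partial_3z=0$ for some $z\ne0$. Fix $X$ with $y\neq 0$, and fix $z$. The $\alpha^l$ are linearly independent, since $\alpha^lX_h=\delta_{lh}y$. Hence the equations
$$(Az)_l=\Big\langle\alpha^l,\sum_tz_tb^t\Big\rangle=0\qquad(l=1,2,3)$$
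are three independent linear conditions on the $b^t_{ij}$. Now fix the $b^t$ as well. The linear map $c\mapsto cz$ has rank $m-1$, so the set of solutions $c$ of $N^0z+cz=0$ is empty or has codimension $m-1$. Letting $[z]$ vary in $\mathbb P^{m-1}$, we get a set of codimension at least $3+(m-1)-(m-1)=3$.

\medskip
By Lemma \ref{criterion}, $\Ftop$ is acyclic. Give the $c_{ut}$ degree two and the other variables degree one. The entries of $x\mapsto(Ux)_j$ are then homogeneous of degree $j$. So $\partial_1$ has degree $m+3$, the two blocks of $\partial_2$ have degrees $m+1$ and $m+2$, and those of $\partial_3$ have degrees $3$ and $2$. The resolution is therefore graded and minimal.

\subsection{The entries of the differentials}

\begin{prop}\label{entries}
Let $x\in F_1$ and $z\in F_1^*$. The coefficients of $e_i^*$ and of $e_i$ in $U(x+z)$ are, respectively,
\begin{gather*}
\Big(z_i-\cyc x_jG_{ij}-\cyc z_jG_{ik}G_{ir}-x_iG_{ij}G_{ik}G_{ir}\Big)\exp(N-L^i),\\
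\Big(x_i+\cyc z_jG_{kr}-\cyc x_jG_{rj}G_{jk}+z_iG_{kr}G_{rj}G_{jk}\Big)\exp(N-(L^i)^T).
\end{gather*}
\end{prop}

\begin{proof}
Exchanging $F_1$ with $F_1^*$ and each $b^u$ with $(b^u)^\#$ preserves the $D_u$, replaces $G_{ij}$ by $-G_{kr}$, and transposes $L^i$. So it suffices to prove the first formula. It is a polynomial identity with integer coefficients in $x$, $z$, the $b^u_{ij}$ and the $N_{ut}$ with $u<t$, so we may check it over $\mathbb Q$.

Write $b^u=p^u+q^u$, where $p^u$ consists of the $i$-th row and column of $b^u$. Then $\langle p^u,p^t\rangle=\langle q^u,q^t\rangle=0$ and $\langle p^u,q^t\rangle=L^i_{ut}$. Consider the nilpotent $\Lambda$-linear operators
$$\cP=\sum_ug_u\gamma(p^u),\qquad \cQ=\sum_ug_u\gamma(q^u),\qquad \eta=\sum_{u<t}(N-L^i)_{ut}\,g_ug_t.$$
Here $\cP$ commutes with $\gamma(p^u)$, $\cQ$ commutes with $\gamma(q^u)$, and
\begin{gather*}
[\iota_u,\cP]=\gamma(p^u),\qquad[\iota_u,\cQ]=\gamma(q^u),\\
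[\gamma(p^u),\cQ]=-\sum_tL^i_{ut}g_t,\qquad[\iota_u,\eta]=\sum_t(N-L^i)_{ut}g_t.
\end{gather*}
Conjugating successively by the three factors of $T=e^\eta e^{-\cQ}e^{-\cP}$ gives $T\iota_uT^{-1}=D_u$. By Lemma \ref{ends}(a), $U$ is the restriction of $T$ to $S$.

We have $e^\eta=\exp(N-L^i)$. The factor $e^{-\cQ}$ does not change the coefficient of $e_i^*$, because the $i$-th row of each $q^u$ is zero. Finally,
$$\cP e_i=-\cyc G_{ij}e_j^*,\qquad \cP e_j^*=G_{ir}e_k-G_{ik}e_r,\qquad \cP e_j=G_{ij}e_i^*,\qquad \cP e_i^*=0.$$
Hence $\cP^2e_j^*=-2G_{ik}G_{ir}e_i^*$, $\cP^3e_i=6G_{ij}G_{ik}G_{ir}e_i^*$ and $\cP^4=0$. Expanding $e^{-\cP}(x+z)$ gives the formula.
\end{proof}

By Proposition \ref{solution}, the entries of $\partial_1$ and $\partial_2$ are the coefficients of $g_1\cdots g_m$ in $Uy$, $UX_l$ and $g_uUy$. Proposition \ref{entries} shows that they are those listed in Theorem \ref{thm}, whose proof is now complete. \qed

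\section{An open subset of $\operatorname{Spec}R$}\label{sec:open}

The comparison of the open sets $U_{CM}$ and $U_{split}$ in \cite[Theorem 6.1]{GW20} relies on the following property of the two complexes. It can be read off from the proof of Lemma \ref{criterion}.

\begin{prop}
Let $\Ftop$ be the complex of Theorem \ref{thn} or Theorem \ref{thm}, and let $\pp$ be a prime of $R$. The dual of $(\Ftop)_\pp$ is acyclic if and only if $I\not\subseteq\pp$.
\end{prop}

\begin{proof}
If $I\not\subseteq\pp$, then $\Ftop$ and its dual are split exact at every prime of height at most two contained in $\pp$, and the acyclicity lemma applies. If $I\subseteq\pp$, localize further at a minimal prime of $I$. There $\Ftop$ reduces to \eqref{reduced}, so its dual has the nonzero cohomology module $\operatorname{coker}X^T$ at $F_2^*$.
\end{proof}

\end{document}
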